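\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\ve{\varepsilon}
\def\vp{\varphi}
\def\dd{\,\mathrm{d}}
\def\real{\mathbb{R}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\on{^{(n)}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Optimal time regularity for degenerate diffusion\\ with Preisach hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gavioli and Krej\v c\'{\i} solved the degenerate equation of fluid diffusion with Preisach hysteresis for convexifiable operators and compatible initial memory. In dimension $N$ they obtained the time derivative of the pressure in $L^q$ for $q<1+2/N$. We prove that under their hypotheses it belongs to $L^{7/2}$ in every dimension, and that $7/2$ is optimal. This is one case of a sharp scale of estimates from weak $L^2$ to $L^\infty$, which also holds for nonconvexifiable operators with Lipschitz density. Existence and uniqueness require neither convexity nor compatibility, but for merely measurable densities every exponent above $2$ can fail.
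\end{abstract}

\section*{Introduction}

The aim of this paper is to determine how regular in time the pressure is in a porous medium with degenerate hysteresis, and which hypotheses this regularity depends on.

We study the model of Gavioli and Krej\v c\'{\i} \cite{GK1}. Let $\Omega\subset\real^N$ be a bounded connected open set with outward normal $\nu$, and put $Q=\Omega\times(0,T)$, $\Sigma=\partial\Omega\times(0,T)$. The pressure $u$ and the saturation $s$ satisfy
\begin{equation}\label{pde}
s_t-\Delta u=h,\ \ s=G[u]\ \text{ in } Q,\qquad
-\nabla u\cdot\nu=b\,(u-u^*)\ \text{ on }\Sigma,\qquad u(\cdot,0)=u^0,
\end{equation}
where $G$ is a Preisach operator. The slope of a hysteresis branch vanishes at each turning point of $u$, so that a bound for $s_t$ does not control $u_t$. This places \eqref{pde} outside the classical theory \cite{vis}.

In \cite[Theorem 1.6]{GK1}, a unique strong solution is constructed under two structural assumptions: a change of the input variable makes the hysteresis loops convex, and the initial memory is compatible with the data. The solution satisfies $u_t\in L^q(Q)$ for $q<1+2/N$. The endpoint $q=1+2/N$ was reached in \cite{GK2} for $h=0$, $b=0$. The method was extended to saturation-dependent permeability in \cite{GK3,GK4}, with $u_t$ in an Orlicz space. Both assumptions are kept in all these papers.

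We show that the optimal exponent in the setting of \cite{GK1} is $q=7/2$, whatever the dimension. More generally, for $2<q\le\infty$ and compatible data,
\[
h_t\in L^{q/2}(Q),\quad u^*_t\in L^{(2q-1)/3}(\Sigma)\quad\Longrightarrow\quad u_t\in L^q(Q),
\]
and neither exponent on the left can be lowered. Without compatibility the solution still exists, and $u_t$ lies in weak $L^2$.

The idea is not to convexify. Along a branch $s=B(u)$, the function $z=u_t$ formally solves $B'z_t+B''z^2-\Delta z=h_t$. Near turning points the quadratic term is absorbing. Elsewhere it may have the wrong sign, but the defect is at most $C|s_t||z|$. We prove that $u$ is uniformly continuous, and deduce that the potential $|s_t|=|\Delta u+h|$ can be absorbed by an arbitrarily small part of the diffusion term.

Section~\ref{sec:stat} contains the definitions and the results. The time-discrete scheme is set up in Section~\ref{sec:disc} and estimated in Section~\ref{sec:est}. The main Theorem~\ref{t1} is proved in Section~\ref{sec:proof}, and its optimality in Section~\ref{sec:opt}.

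\section{Statement of the problem}\label{sec:stat}

We work with the class of operators of \cite[Definition 1.1]{GK1}.

\begin{definition}\label{dpr}
Let $\lambda\in L^\infty(\Omega\times(0,\infty))$, the {\em initial memory}, be $1$-Lipschitz in its second variable $r$ and vanish for $r\ge\Lambda>0$. For an input $u\in L^1(\Omega;W^{1,1}(0,T))$ with $u(x,0)=\lambda(x,0)$, the {\em play} $\xi^r$ is the solution of
\[
|u-\xi^r|\le r,\qquad \xi^r_t\,(u-\xi^r-y)\ge0\ \ \forall y\in[-r,r],\qquad \xi^r(x,0)=\lambda(x,r).
\]
A {\em regular Preisach operator} is a mapping
\begin{equation}\label{G}
G[u](x,t)=\bar G+\int_0^\infty\!\!\int_0^{\xi^r(x,t)}\rho(x,r,v)\dd v\dd r
\end{equation}
with $\bar G\in\real$ and an integrable density $0\le\rho\le\rho_1$ such that $\rho\ge\rho_0(U)>0$ a.\,e. in $\Omega\times(0,U)\times(-U,U)$ for every $U>0$.
\end{definition}

We use the following facts from \cite[Chapter II]{book}. If the input is monotone on $[t',t]$, then
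\begin{equation}\label{play}
\xi^r(t)=\min\{u(t)+r,\max\{\xi^r(t'),u(t)-r\}\}.
\end{equation}
The play extends to a $1$-Lipschitz mapping of $C[0,T]$. The memory curve $r\mapsto\xi^r(t)$ stays $1$-Lipschitz, with $\xi^0=u$. If $|u|\le U$ and $|\lambda|\le(U-r)^+$, then $|\xi^r|\le(U-r)^+$.

Let $U\ge\Lambda$, $\rho_0=\rho_0(U)$, and let $\xi^r$ be a memory curve created at a point $x$ by an input with values in $[-U,U]$. If the input now increases to $u\le U$, the output increases by an amount $B(u)$. The function $B$ is called an {\em ascending branch} in $[-U,U]$. By \eqref{play},
\begin{equation}\label{branch}
B'(u)=\int_0^{R(u)}\rho(x,r,u-r)\dd r,\qquad R(u)=\big|\{r>0:\ r+\xi^r<u\}\big|\le U.
\end{equation}
Since $r+\xi^r$ is nondecreasing and $2$-Lipschitz in $r$, we have
\begin{equation}\label{depth}
\rho_0R\le B'\le\rho_1R,\qquad R(u')-R(u)\ge\tfrac12(u'-u)\ \text{ for } u'>u.
\end{equation}
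Descending branches are reduced to ascending ones by changing the signs of $u$, $v$ and $s$. We use this symmetry without further comment.

\begin{definition}\label{dsc}
A regular Preisach operator is {\em semiconvex} if for every $U\ge\Lambda$ there are $\beta,\kappa>0$ such that for a.\,e. $x$, in the sense of distributions,
\begin{equation}\label{sc}
\pm B''\ge\beta-\kappa B'
\end{equation}
for all ascending ($+$) and all descending ($-$) branches in $[-U,U]$.
\end{definition}

A {\em convexifiable} operator in the sense of \cite[Definition 1.2]{GK1} has on each $[-U,U]$ the form $G[u]=P[g(u)]$. Here $g\in C^2$, $\min g'>0$, and the branches of the Preisach operator $P$ satisfy $\pm\tilde B''\ge\tilde\beta>0$.

\begin{proposition}\label{psc}
A regular Preisach operator is semiconvex in each of the following cases.
\begin{itemize}
\item[\rm(a)] It is convexifiable.
\item[\rm(b)] For every $U$ there is a continuous nondecreasing $k:\real\to\real$ such that
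$|\rho(x,r,v)-\rho(x,r,v')|\le|k(v)-k(v')|$ for $r,|v|,|v'|<U$. This includes all densities which are Lipschitz in $v$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) An ascending branch is of the form $B=\tilde B\circ g$, so that
\begin{equation}\label{conv}
B''\ge\tilde\beta\,(g')^2+(g''/g')B'.
\end{equation}
(b) By uniform continuity, $k(y)-k(y-R)\le\rho_0/4+CR$ for $|y|\le U$, $0\le R\le U$. For $u'>u$, formulas \eqref{branch}--\eqref{depth} give
\[
B'(u')-B'(u)\ge\frac{\rho_0}2(u'-u)-\int_u^{u'}\!\big(k(y)-k(y-R(u))\big)\dd y
\ge\Big(\frac{\rho_0}4-\frac{C}{\rho_0}B'(u)\Big)(u'-u).\qedhere
\]
\end{proof}

Case (b) is not contained in (a). Take $U\ge\max\{2,\Lambda\}$, and for $r,|v|<U$ let $\rho=e^{-v}$ in one part of $\Omega$ and $\rho=e^{v}$ in another. In the first part, the branch ascending from $-U$ has $B'(u)=e^{(U-u)/2}-e^{-u}$. Thus $B''(0)<0$, and \eqref{conv} would force $g''(0)<0$. By symmetry, the second part would force $g''(0)>0$.

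\begin{hypothesis}\label{hyd}
The domain $\Omega$ is of class $C^{1,1}$, and
\begin{align*}
&b\in W^{1,\infty}(\partial\Omega),\quad b\ge0,\quad b\not\equiv0,\qquad h\in L^\infty(Q),\quad h_t\in L^1(Q),\\
&u^*\in L^\infty(\Sigma)\cap L^2(0,T;W^{1/2,2}(\partial\Omega)),\quad u^*_t\in L^1(\Sigma),\\
&u^0=\lambda(\cdot,0)\in W^{2,2}(\Omega),\quad \Delta u^0\in L^\infty(\Omega),\quad\nabla u^0\cdot\nu\in L^\infty(\partial\Omega).
\end{align*}
\end{hypothesis}

Put
\[
w_0=\Delta u^0+h(\cdot,0),\qquad w_0^*=\nabla u^0\cdot\nu+b\,(u^0-u^*(\cdot,0)).
\]
Where $w_0\ne0$, the depth of the initial memory in the direction of $w_0$ is
\[
r_0(x)=\max\{r\ge0:\ \lambda(x,r)=u^0(x)-r\sign w_0(x)\}.
\]
Where $w_0=0$, we put $r_0=1$.

\begin{definition}\label{dcomp}
Let $2<q\le\infty$ and $p=q-1$. The data are {\em $q$-compatible} if $w_0^*=0$, $r_0>0$ a.\,e., and $w_0\,r_0^{-1+1/p}\in L^p(\Omega)$.
\end{definition}

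A {\em strong solution} of \eqref{pde} is a function $u\in C(\overline Q)\cap L^2(0,T;W^{2,2}(\Omega))$ with $\nabla u\in L^\infty(0,T;L^2(\Omega))$, $u_t\in L^1(Q)$, $G[u]_t\in L^2(Q)$ and $u(\cdot,0)=u^0$, such that
\begin{equation}\label{var}
\io\big(G[u]_t\,\vp+\nabla u\cdot\nabla\vp\big)\dd x+\ipo b\,(u-u^*)\vp\dd S=\io h\vp\dd x
\end{equation}
for a.\,e. $t$ and all $\vp\in W^{1,2}(\Omega)$. Our main result is the following.

\begin{theorem}\label{t1}
Let Hypothesis~\ref{hyd} hold, and let $G$ be a regular Preisach operator.
\begin{itemize}
\item[\rm(i)] Problem \eqref{pde} has a unique strong solution $u$.
\item[\rm(ii)] If $G$ is semiconvex, then $|\{(x,t)\in Q:|u_t|>M\}|\le CM^{-2}$ for all $M>0$.
\item[\rm(iii)] Let $G$ be semiconvex and $2<q\le\infty$. If the data are $q$-compatible and
\begin{equation}\label{data}
h_t\in L^{q/2}(Q),\qquad u^*_t\in L^{(2q-1)/3}(\Sigma),
\end{equation}
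then $u_t\in L^q(Q)$. Moreover, the memory $t\mapsto\xi^r(x,t)$ is Lipschitz continuous from $[0,T]$ to $L^{q-1}(\Omega\times(0,\infty))$, and $\nabla u_t\in L^2(Q)$ if $q\ge3$.
\item[\rm(iv)] Conversely, if the memory is Lipschitz continuous in this sense, then the data are $q$-compatible.
\end{itemize}
\end{theorem}

In particular, for semiconvex $G$ and bounded $h_t$, $u_t^*$, the pressure is Lipschitz in time if and only if $w_0^*=0$ and $|w_0|\le Cr_0$.

Hypotheses 1.4 and 1.5 of \cite{GK1} imply Hypothesis~\ref{hyd}, as well as $h_t\in L^2(Q)$, $u^*_t\in L^2(\Sigma)$, $w_0^*=0$ and $|w_0|\le Cr_0^2$. Proposition~\ref{psc}(a) therefore gives the following.

\begin{corollary}\label{cor}
Under the hypotheses of \cite[Theorem 1.6]{GK1}, in every dimension,
\[
u_t\in L^{7/2}(Q),\qquad\nabla u_t\in L^2(Q),\qquad G[u]_t\in L^\infty(0,T;L^{5/2}(\Omega)).
\]
\end{corollary}

The exponents are optimal for every regular density and every domain, and semiconvexity cannot be omitted from (iii).

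\begin{theorem}\label{t2}
Let $\Omega$ be of class $C^{1,1}$, $b=1$, and $u^0=0$.
\begin{itemize}
\item[\rm(a)] Let $G$ be any regular Preisach operator with $\lambda=0$, and let $2<q<\infty$. Both pairs
\[
(h,u^*)=\Big(\frac{t^{1-2/q}}{\log(eT/t)},\,0\Big),\qquad
(h,u^*)=\Big(0,\,\frac{t^{1-3/(2q-1)}}{\log(eT/t)}\Big)
\]
satisfy \eqref{data} and $w_0=0$, $w_0^*=0$, but $u_t\notin L^{\tilde q}(Q)$ for every $\tilde q>q$. For $(h,u^*)=(1,0)$ we have $u_t\notin L^2(Q)$.
\item[\rm(b)] Let $T=1$, $h=1$, $u^*=t$. For every $q>2$ there is a regular Preisach operator for which the data are $\infty$-compatible and $u_t\notin L^q(Q)$.
\end{itemize}
\end{theorem}

For $q=7/2$, the second pair in (a) meets the assumptions on the data in \cite{GK1}. Hence $7/2$ cannot be increased in Corollary~\ref{cor}. For incompatible data such as $\lambda=0$, $h=1$, it was expected in \cite{GK1} that no solution exists. The two theorems show that the solution does exist, and that what is lost is the square integrability of $u_t$.

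One question remains open. For merely measurable densities we prove $u_t\in L^1(Q)$ and rule out all exponents $q>2$, but we do not know whether $u_t\in L^q(Q)$ for some $q>1$.

\section{Discretization}\label{sec:disc}

We use the implicit scheme of \cite{GK1}. Let $\tau=T/n$, $t_i=i\tau$, $h_i=h(\cdot,t_i)$, $u^*_i=u^*(\cdot,t_i)$, $u_0=u^0$ and $\xi^r_0=\lambda(\cdot,r)$. Define
\begin{equation}\label{dplay}
\xi^r_i=\min\{u_i+r,\max\{\xi^r_{i-1},u_i-r\}\},
\end{equation}
and let $s_i$ be given by \eqref{G} with $\xi^r_i$ in place of $\xi^r$. For $i=1,\dots,n$ put
\[
z_i=\frac{u_i-u_{i-1}}\tau,\quad w_i=\frac{s_i-s_{i-1}}\tau,\quad
\dot h_i=\frac{h_i-h_{i-1}}\tau,\quad \dot u^*_i=\frac{u^*_i-u^*_{i-1}}\tau .
\]
We look for $u_i\in W^{1,2}(\Omega)$ such that for all $\vp\in W^{1,2}(\Omega)$
\begin{equation}\label{dis}
\io(w_i\vp+\nabla u_i\cdot\nabla\vp)\dd x+\ipo b\,(u_i-u^*_i)\vp\dd S=\io h_i\vp\dd x.
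\end{equation}
Throughout, $c$ and $C$ denote positive constants independent of $\tau$, and $|\cdot|_p$ is the norm of $L^p(\Omega)$. Let $\theta\in W^{1,2}(\Omega)$ solve
\begin{equation}\label{tors}
\io\nabla\theta\cdot\nabla\vp\dd x+\ipo b\,\theta\vp\dd S=\io\vp\dd x\qquad\forall\vp\in W^{1,2}(\Omega).
\end{equation}
It is nonnegative, and it is bounded by \cite[Proposition 3.1]{GK1}.

\begin{proposition}\label{pex}
There is $U\ge\Lambda$ independent of $\tau$ such that \eqref{dis} has a solution with $|u_i|\le U$ for all $i$.
\end{proposition}

\begin{proof}
Put $\bar u=(\Lambda+\|h\|_\infty+\|u^*\|_\infty)(1+\theta)$ and $U=|\bar u|_\infty$. Assume $|u_{i-1}|\le\bar u$, which is true for $i=1$. The increment $s_i-s_{i-1}$ is a continuous nondecreasing function of $u_i\in[-U,U]$ vanishing at $u_{i-1}$. Extend it by constants outside $[-U,U]$. Then \eqref{dis} is a coercive monotone problem, so it has a solution. Test it by $\vp=(u_i-\bar u)^+$. As $w_i\vp\ge0$, \eqref{tors} gives $\io|\nabla\vp|^2\dd x+\ipo b\vp^2\dd S\le0$. Hence $u_i\le\bar u$. Similarly $u_i\ge-\bar u$.
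\end{proof}

From now on, $U$ and $\rho_0=\rho_0(U)$ are fixed. We write $w_i=a_iz_i$, where $a_i$ is the mean slope of the branch between $u_{i-1}$ and $u_i$, and $a_i=0$ if $z_i=0$. By \eqref{depth} and the definition of $r_0$,
\begin{equation}\label{ai}
\tfrac14\rho_0\tau|z_i|\le a_i\le A:=\rho_1U,\qquad a_1\ge\rho_0r_0\ \text{ where } w_0z_1>0.
\end{equation}
By \eqref{dplay}, the quotient $\eta^r_i=(\xi^r_i-\xi^r_{i-1})/\tau$ lies between $0$ and $z_i$, and $|\eta_i^r|$ is nonincreasing in $r$. Hence
\begin{equation}\label{eta}
|\eta^r_i|\le|z_i|,\qquad r|\eta^r_i|\le\int_0^\infty|\eta_i^{r'}|\dd r'\le|w_i|/\rho_0 .
\end{equation}
Subtracting two consecutive equations \eqref{dis}, and using Green's formula for $u^0$ if $i=1$, we obtain for $i=1,\dots,n$
\begin{equation}\label{diff}
\io\big((w_i-w_{i-1})\vp+\tau\nabla z_i\cdot\nabla\vp\big)\dd x+\tau\!\ipo\! b\,(z_i-\dot u_i^*)\vp\dd S
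=\tau\!\io\dot h_i\vp\dd x-\delta_{i1}\!\ipo\! w_0^*\vp\dd S .
\end{equation}

We also need a version of the hysteresis energy inequality which does not involve the previous memory.

\begin{lemma}\label{lcub}
For $j<m$ and $d=\max_{j\le i\le m}|u_i-u_j|$ we have, a.\,e. in $\Omega$,
\[
\sum_{i=j+1}^m(s_i-s_{i-1})(u_i-u_j)\ge\frac{\rho_0}{12}\,d^3 .
\]
\end{lemma}

\begin{proof}
Fix $r$ and put $g(v)=(v-r-u_j)^+-(u_j-r-v)^+$. This function is nondecreasing and vanishes on $I=[u_j-r,u_j+r]$, which contains $\xi^r_j$. Let $v$ lie between $\xi^r_{i-1}$ and $\xi^r_i$. If $\xi^r_i>\xi^r_{i-1}$, then $u_i=\xi_i^r+r\ge v+r$, so that
\[
u_i-u_j\ge g(v)+2r\one_{\{v>u_j+r\}}.
\]
If $\xi^r_i<\xi^r_{i-1}$, then likewise $u_i-u_j\le g(v)-2r\one_{\{v<u_j-r\}}$. At some step, $\xi^r_i$ is at distance at least $(d-2r)^+$ from $I$. Therefore
\[
\sum_{i=j+1}^m(u_i-u_j)\int_{\xi^r_{i-1}}^{\xi^r_i}\rho\dd v\ge\int_{\xi^r_j}^{\xi^r_m}g\rho\dd v+2r\rho_0(d-2r)^+ .
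\]
The integral on the right is nonnegative, and it remains to integrate in $r$.
\end{proof}

\section{Estimates independent of $\tau$}\label{sec:est}

Subsections~\ref{sec:en} and \ref{sec:cont} apply to every regular Preisach operator.

\subsection{Energy and total variation}\label{sec:en}

\begin{proposition}\label{pen}
We have
\begin{equation}\label{basic}
\max_i|\nabla u_i|_2^2+\tau\sum_{i=1}^n\io\big(w_iz_i+w_i^2+|z_i|\big)\dd x\le C .
\end{equation}
\end{proposition}

\begin{proof}
Test \eqref{dis} by $u_i-u_{i-1}$ and sum over $i$. After summation by parts, the terms with $h$ and $u^*$ are bounded, because $|u_i|\le U$ and $h_t$, $u^*_t$ are integrable. This controls $\nabla u_i$ and $w_iz_i$. Moreover, $w_i^2\le Aw_iz_i$.

The bound for $z_i$ is a form of Kato's inequality. Let $f_\ve(z)=\max\{-1,\min\{1,z/\ve\}\}$ and $F_\ve(z)=\int_0^zf_\ve$, and test \eqref{diff} by $\vp=\theta f_\ve(z_i)$. By \eqref{tors},
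\[
\io\!\nabla z_i\cdot\nabla\vp\dd x+\!\ipo\! bz_i\vp\dd S\ge\io\!\nabla\theta\cdot\nabla F_\ve(z_i)\dd x+\!\ipo\! b\,\theta F_\ve(z_i)\dd S=\io\! F_\ve(z_i)\dd x.
\]
Since $w_i\sign z_i=|w_i|$, the limit $\ve\to0$ yields
\[
\io\theta\,(|w_i|-|w_{i-1}|)\dd x+\tau|z_i|_1\le C\big(\tau|\dot h_i|_1+\tau\|\dot u_i^*\|_{L^1(\partial\Omega)}+\delta_{i1}\big).
\]
Summation over $i$ completes the proof.
\end{proof}

\subsection{Uniform continuity}\label{sec:cont}

We argue by reduction of oscillation, as is customary for degenerate parabolic equations \cite{dib}. For $i\le0$ put $u_i=u^0$, $\xi^r_i=\xi^r_0$, $s_i=s_0$ and $a_i=0$. Lemma~\ref{lcub} remains valid. By Hypothesis~\ref{hyd} and Proposition~\ref{pex}, there is $H>0$ such that for all integers $i\le n$
\begin{equation}\label{H}
\Big|\io\Big(\frac{s_i-s_{i-1}}\tau\vp+\nabla u_i\cdot\nabla\vp\Big)\dd x\Big|\le H\Big(\io|\vp|\dd x+\ipo|\vp|\dd S\Big).
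\end{equation}
Fix $x_0\in\overline\Omega$ and $m\le n$. None of the constants below depends on this choice. Put $\Omega_\ell=\{x\in\Omega:|x-x_0|<\ell\}$. For $\ell\le1$ we have $|\Omega_\ell|\ge c\ell^N$, and the part of $\partial\Omega$ within distance $2\ell$ of $x_0$ has area at most $C\ell^{N-1}$. Let $\osc(\ell)$ be the essential oscillation of $u_i(x)$ over $x\in\Omega_\ell$ and $t_m-\ell^2\le t_i\le t_m$.

We first find a time interval ending at $t_m$ during which half of the points hardly move.

\begin{lemma}\label{lper}
For each $\omega>0$ there is $\sigma\in(0,1/4)$ with the following property. If $\ell\le1$ and $\tau\le\sigma\ell^2$, then there is $j$ with $\sigma\ell^2\le t_m-t_j\le\ell^2$ such that $\max_{j\le i\le m}|u_i-u_j|\le\omega/4$ on a subset of $\Omega_\ell$ of measure at least $|\Omega_\ell|/2$.
\end{lemma}

\begin{proof}
Let $\zeta=\min\{1,(2-|x-x_0|/\ell)^+\}$ and $D_i=\io|\nabla u_i|^2\zeta^2\dd x+\ell^{N-2}$. Test \eqref{H} by $\tau u_i\zeta^2$ and sum over $t_m-\ell^2\le t_i\le t_m$. Since $u_i$ and $s_i$ are bounded, Lemma~\ref{lcub} gives $\sum_i(s_i-s_{i-1})u_i\ge-C$. Hence $\tau\sum_iD_i\le C\ell^N$. The sum of $1/(m-j)$ over $\sigma\ell^2\le t_m-t_j\le\ell^2$ is at least $\log(1/(2\sigma))$. One of these indices therefore satisfies
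\[
(t_m-t_j)D_j\le C\ell^N/\log(1/(2\sigma)).
\]
Now test \eqref{H} by $\tau(u_i-u_j)\zeta^2$ and sum over $j<i\le m$. We have
\[
\nabla u_i\cdot\nabla\big((u_i-u_j)\zeta^2\big)\ge-\tfrac12|\nabla u_j|^2\zeta^2-8U^2|\nabla\zeta|^2 .
\]
By Lemma~\ref{lcub}, $\io\max_{j\le i\le m}|u_i-u_j|^3\zeta^2\dd x\le C(t_m-t_j)D_j$. For small $\sigma$ the assertion follows from Chebyshev's inequality.
\end{proof}

The next step uses the Gaussian bounds for the Neumann heat kernel $\mathcal N$ of a bounded Lipschitz domain (see \cite[Chapter 3]{GS}, and also \cite{CK} for the lower bound): for $x,y\in\Omega$ and $0<t\le1$,
\begin{equation}\label{gauss}
c\,t^{-N/2}e^{-C|x-y|^2/t}\le\mathcal N(t,x,y)\le C\,t^{-N/2}e^{-c|x-y|^2/t}.
\end{equation}

\begin{lemma}\label{lred}
Let $\omega,\sigma$ be as in Lemma~\ref{lper}. There are $\delta>0$, $K\ge4$ and $\ell_0\in(0,1]$ such that for $\ell\le\ell_0$ and $\tau\le\sigma\ell^2$
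\[
\osc(K\ell)\ge\omega\quad\Longrightarrow\quad\osc(\sqrt\sigma\,\ell/2)\le\osc(K\ell)-\delta .
\]
\end{lemma}

\begin{proof}
Let $\mu^+$ and $\mu^-$ be the supremum and the infimum defining $\osc(K\ell)$, and take $j$ from Lemma~\ref{lper}. At each point, $u_j\le\mu^+-\omega/2$ or $u_j\ge\mu^-+\omega/2$. By symmetry we may assume that there is $E\subset\Omega_\ell$ with $|E|\ge|\Omega_\ell|/4$ and
\begin{equation}\label{onE}
\mu^+-u_i\ge\omega/4\ \text{ on } E\quad\text{for } j\le i\le m .
\end{equation}
For $L\ge2$, let $\phi$ solve $\phi-(\ell/L)^2\Delta\phi=\one_E$ with homogeneous Neumann condition. Then $0\le\phi\le1$ and
\[
\phi(x)=\int_0^\infty e^{-t}\int_E\mathcal N(t\ell^2/L^2,x,y)\dd y\dd t .
\]
Use the lower bound in \eqref{gauss} for $L\le t\le2L$, and the consequence $\mathcal N\le C|x-y|^{-N}$ of the upper bound for $t\le L^2/\ell^2$. This gives
\[
\phi\ge e^{-CL}\ \text{ in }\Omega_\ell,\qquad\phi\le CK^{-N}+e^{-L^2/\ell^2}\ \text{ in }\Omega\setminus\Omega_{K\ell/2}.
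\]
For $j\le i\le m$ put
\[
\gamma_i=\exp\frac{L^2(t_i-t_j)}{A\ell^2}\le\Gamma:=e^{L^2/A},\qquad\delta=\frac\omega{4\Gamma},\qquad\psi_i=\delta(\gamma_i\phi-1).
\]
First fix $L$ with $3\sigma L^2/(4A)-CL\ge\log3$. Then fix $K$ large and $\ell_0$ small, so that $\Gamma\phi\le1$ outside $\Omega_{K\ell/2}$. With this choice $\psi_j\le0$, $\psi_i\le\omega/4$, $\psi_i\le0$ outside $\Omega_{K\ell/2}$, and
\begin{equation}\label{psilow}
\psi_i\ge2\delta\ \text{ in }\Omega_\ell\quad\text{for } t_i\ge t_m-\sigma\ell^2/4 .
\end{equation}

Let $\nu_0$ be the normal at a boundary point within distance $K\ell$ of $x_0$, or any unit vector if there is no such point. Put $\chi=\delta/2+H(4\nu_0\cdot(x-x_0)-|x-x_0|^2)$. After decreasing $\ell_0$, we have for $|x-x_0|<K\ell$ that $0\le\chi\le\delta$, $-\Delta\chi\ge H$, and $\nabla\chi\cdot\nu\ge H$ on $\partial\Omega$. The functions $y_i=\mu^+-u_i+\chi$ are nonnegative in $\Omega_{K\ell}$.

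We claim that $y_i\ge\psi_i$ in $\Omega_{K\ell}$ for $j\le i\le m$. This holds for $i=j$. Assume it for $i-1$, and let $\vp=(\psi_i-y_i)^+$ in $\Omega_{K\ell}$. This function vanishes outside $\Omega_{K\ell/2}$, so its extension by zero is in $W^{1,2}(\Omega)$. It also vanishes on $E$ by \eqref{onE}. From \eqref{H} and $0\le a_i\le A$ we get
\begin{align*}
\io\Big(a_i\frac{y_i-y_{i-1}}\tau\vp+\nabla y_i\cdot\nabla\vp\Big)\dd x&\ge0,\\
\io\Big(a_i\frac{\psi_i-\psi_{i-1}}\tau\vp+\nabla\psi_i\cdot\nabla\vp\Big)\dd x&\le\delta\gamma_i\io\Big(\frac{L^2}{\ell^2}\phi\vp+\nabla\phi\cdot\nabla\vp\Big)\dd x=0 .
\end{align*}
Subtracting and using $y_{i-1}\ge\psi_{i-1}$, we find $\nabla\vp=0$. Hence $\vp=0$, which proves the claim. In the region of \eqref{psilow} it gives $u_i\le\mu^+-\delta$.
\end{proof}

\begin{proposition}\label{pcont}
For each $\omega>0$ there are $\ell,\tau_0>0$ such that $\osc(\ell)\le\omega$ for all $\tau\le\tau_0$, $x_0\in\overline\Omega$ and $m\le n$.
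\end{proposition}

\begin{proof}
Apply Lemma~\ref{lred} with the radii $\ell_0(\sqrt\sigma/(2K))^k$, $k=0,1,\dots$ The oscillation falls below $\omega$ after at most $2U/\delta+1$ steps. Only finitely many restrictions on $\tau$ are needed.
\end{proof}

The following consequence takes the place of convexification.

\begin{proposition}\label{pform}
For each $\ve>0$ there are $C_\ve,\tau_\ve>0$ such that
\[
\io|w_i|\,y^2\dd x\le\ve|\nabla y|_2^2+C_\ve|y|_2^2
\]
whenever $\tau\le\tau_\ve$, $1\le i\le n$, $y\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ and $w_iy\ge0$.
\end{proposition}

\begin{proof}
Given $\omega>0$, take $\ell$ from Proposition~\ref{pcont}. Choose finitely many smooth functions $\zeta_k$, supported in balls of radius $\ell$ centered in $\overline\Omega$, with $\sum_k\zeta_k^2=1$ on $\overline\Omega$. For each $k$ there is a constant $\mu$ such that $\vartheta=u_i-\mu\in[\omega,2\omega]$ on the support of $\zeta_k$. Put $Y=\zeta_ky^+$ and test \eqref{H} by $\vartheta Y^2$. We have $w_i\ge0$ where $Y\ne0$, and $\nabla u_i\cdot\nabla(\vartheta Y^2)\ge-\vartheta^2|\nabla Y|^2$. Dividing by $\omega$, we get
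\[
\io|w_i|Y^2\dd x\le4\omega|\nabla Y|_2^2+2H\Big(|Y|_2^2+\ipo Y^2\dd S\Big).
\]
By symmetry the same holds for $Y=\zeta_ky^-$. Sum these inequalities, use the trace inequality $\ipo y^2\dd S\le\omega|\nabla y|_2^2+C_\omega|y|_2^2$, and take $\omega$ small.
\end{proof}

\subsection{Semiconvexity}\label{sec:semi}

In the rest of this section $G$ is semiconvex. Let $f$ be odd, nondecreasing and locally Lipschitz. Put
\[
F(z)=\int_0^zf(y)\dd y,\qquad\Psi(z)=zf(z)-F(z)=\int_0^{|z|}yf'(y)\dd y,
\]
and $e_i=a_iF(z_i)$, $d_i=|w_i|\Psi(z_i)$. All these quantities are nonnegative, and
\begin{equation}\label{wf}
w_if(z_i)=e_i+a_i\Psi(z_i).
\end{equation}
The next lemma extends the discrete convexity inequality of \cite[Proposition 3.6]{GK1}.

\begin{lemma}\label{lsc}
Let $c_0=\min\{\beta/2,\rho_0/8\}$ and $C_0=\kappa(1+\rho_1/\rho_0)$. For $i\ge2$,
\[
(w_i-w_{i-1})f(z_i)\ge e_i-e_{i-1}+\tau c_0|z_i|\Psi(z_i)-\tau C_0(d_i+d_{i-1}).
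\]
\end{lemma}

\begin{proof}
If $z_{i-1}z_i\le0$, then $w_{i-1}f(z_i)\le0$, and the assertion follows from \eqref{wf} and \eqref{ai}. Otherwise we may assume $u_{i-2}<u_{i-1}<u_i$. By \eqref{dplay}, these values lie on one ascending branch $B$. The convexity of $F$ gives
\begin{align*}
(w_i-w_{i-1})f(z_i)&=a_{i-1}(z_i-z_{i-1})f(z_i)+(a_i-a_{i-1})z_if(z_i)\\
&\ge e_i-e_{i-1}+(a_i-a_{i-1})\Psi(z_i).
\end{align*}
Test \eqref{sc} by the piecewise linear function with values $0,1,0$ at $u_{i-2},u_{i-1},u_i$. This yields
\[
a_i-a_{i-1}\ge\tfrac12\beta\tau z_i-\kappa\tau(w_i+w_{i-1}).
\]
It remains to bound $w_{i-1}\Psi(z_i)$. If $z_i\le z_{i-1}$, it is at most $d_{i-1}$. If $z_i>z_{i-1}$, it is at most $(\rho_1/\rho_0)d_i$, because $a_{i-1}\le(\rho_1/\rho_0)a_i$ by \eqref{depth}.
\end{proof}

We test \eqref{diff} by $f(z_i)$, which is admissible because $z_i$ is bounded. Using Lemma~\ref{lsc} for $i\ge2$, and \eqref{wf}, \eqref{ai} for $i=1$, we obtain for every $m\le n$
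\begin{equation}\label{main}
\begin{aligned}
&\io e_m\dd x+\tau\sum_{i=1}^m\io\big(c_0|z_i|\Psi(z_i)+f'(z_i)|\nabla z_i|^2\big)\dd x\\
&\quad\le J+\tau\sum_{i=1}^m\Big(\io\big(2C_0d_i+\dot h_if(z_i)\big)\dd x+\ipo b\,(\dot u_i^*-z_i)f(z_i)\dd S\Big),
\end{aligned}
\end{equation}
where
\[
J=\io\big(w_0f(z_1)-\tfrac12a_1\Psi(z_1)\big)\dd x-\ipo w_0^*f(z_1)\dd S .
\]

\subsection{Estimates of the time increment}\label{sec:time}

\begin{proposition}\label{pweak}
For all $M>0$ we have $\tau\sum_{i=1}^n|\{x\in\Omega:|z_i|>M\}|\le CM^{-2}$.
\end{proposition}

\begin{proof}
Take $f(z)=\max\{-1,\min\{1,z/M\}\}$, so that $\Psi(z)=\min\{|z|,M\}^2/(2M)$. Then $|f|\le1$ and $d_i\le w_iz_i$. By \eqref{basic}, the right-hand side of \eqref{main} is bounded above independently of $M$. On the left, $|z|\Psi(z)\ge M^2/2$ for $|z|>M$.
\end{proof}

\begin{proposition}\label{pq}
Let the assumptions of Theorem~\ref{t1}\,{\rm(iii)} hold with $q=p+1<\infty$, and put $Z_i=1+|z_i|$. For all sufficiently small $\tau$,
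\begin{equation}\label{estq}
\max_i\io a_i|z_i|^p\dd x+\tau\sum_{i=1}^nX_i\le C,\qquad X_i:=\io\big(Z_i^{p+1}+Z_i^{p-2}|\nabla z_i|^2\big)\dd x .
\end{equation}
\end{proposition}

\begin{proof}
With $Z=1+|z|$, take $f(z)=(Z^{p-1}-1)\sign z$. Then $f'=(p-1)Z^{p-2}$ and $\Psi\le Z^p$, while $F,\Psi\ge cZ^p$ for $|z|\ge1$. The left-hand side of \eqref{main} is thus at least
\[
c\io a_m|z_m|^p\dd x+c\,\tau\sum_{i=1}^mX_i-C .
\]

In $J$ we have $w_0^*=0$, and the integrand can be positive only where $w_0z_1>0$. There it is at most $C|w_0|$ if $|z_1|\le1$. If $|z_1|>1$, by \eqref{ai} it is at most
\[
Z_1^{p-1}(|w_0|-c\,r_0Z_1)\le C|w_0|^pr_0^{1-p}.
\]
Hence $J\le C$ by $q$-compatibility.

Let $\ve>0$ and $y=(Z_i^{p/2}-1)\sign z_i$. Then $w_iy\ge0$, $d_i\le2|w_i|y^2+2AZ_i$, and $|\nabla y|^2=\frac14p^2Z_i^{p-2}|\nabla z_i|^2$. For small $\tau$, Proposition~\ref{pform} gives
\[
\io d_i\dd x\le\ve X_i+C_\ve\io Z_i^p\dd x\le2\ve X_i+C_\ve' .
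\]
For the sources, Young's inequality gives
\[
|\dot h_i|Z_i^{p-1}\le\ve Z_i^{p+1}+C_\ve|\dot h_i|^{q/2},\qquad
|\dot u^*_i|Z_i^{p-1}\le\ve Z_i^{p+1/2}+C_\ve|\dot u^*_i|^{(2q-1)/3},
\]
and the trace theorem in $W^{1,1}(\Omega)$ gives
\[
\ipo Z_i^{p+1/2}\dd S\le C\io\big(Z_i^{p+1/2}+Z_i^{p-1/2}|\nabla z_i|\big)\dd x\le CX_i .
\]
The sums containing the powers of $\dot h_i$ and $\dot u_i^*$ are bounded by \eqref{data} and Jensen's inequality. For small $\ve$, all terms with $X_i$ are absorbed by the left-hand side.
\end{proof}

For $q=\infty$ we iterate in the manner of Moser and Alikakos \cite{ali}.

\begin{proposition}\label{pinf}
Let the assumptions of Theorem~\ref{t1}\,{\rm(iii)} hold with $q=\infty$. Then $\max_i|z_i|_\infty\le C$ for all sufficiently small $\tau$.
\end{proposition}

\begin{proof}
Fix $\alpha\in(2,\infty)$ with $W^{1,2}(\Omega)\subset L^\alpha(\Omega)$. Then fix $\vartheta\in(0,1)$ and $\bar p\in(1,\infty)$ with $1/\bar p+\vartheta+(2-\vartheta)/\alpha=1$. By Proposition~\ref{pq}, $|w_i|_{\bar p}\le C$ for small $\tau$. Put $Y_p=\max_i\io a_i|z_i|^p\dd x$, so that $Y_1\le C$.

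For $p\ge2$ take $f(z)=|z|^{p-2}z$ and $y=|z_i|^{p/2}$. Then $F=|z|^p/p$, $\frac12|z|^p\le\Psi\le|z|^p$, and $f'(z_i)|\nabla z_i|^2\ge|\nabla y|^2/p$. In what follows, $C$ does not depend on $p$. As before, \eqref{ai} and $|w_0|\le Cr_0$ give $J\le C^p$. We also have
\[
b\,(\dot u_i^*-z_i)f(z_i)\le C^p,\qquad|\dot h_if(z_i)|+y^2\le\tfrac18c_0|z_i|^{p+1}+C^p .
\]
Where $a_i\le a_*:=c_0/(16C_0)$, we have $2C_0d_i\le\frac18c_0|z_i|^{p+1}$. Elsewhere $y^2\le C(a_iy)^\vartheta y^{2-\vartheta}$, and the inequalities of H\"older, Sobolev and Young yield
\[
2C_0\int_{\{a_i>a_*\}}d_i\dd x\le C|w_i|_{\bar p}\,Y_{p/2}^\vartheta\,|y|_\alpha^{2-\vartheta}\le\frac1p\big(|\nabla y|_2^2+|y|_2^2\big)+Cp^{2/\vartheta}Y_{p/2}^2 .
\]
Thus \eqref{main} implies, with a fixed $C_1\ge1$,
\begin{equation}\label{iter}
\frac1pY_p+\frac{c_0}4\,\tau\sum_{i=1}^n\io|z_i|^{p+1}\dd x\le C_1^p+C_1p^{2/\vartheta}Y_{p/2}^2 .
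\end{equation}
The numbers $V_p=\max\{C_1,Y_p^{1/p}\}$ therefore satisfy $V_p\le(2C_1p^{1+2/\vartheta})^{1/p}V_{p/2}$, and they remain bounded along $p=2^k$. For these $p$ the right-hand side of \eqref{iter} is at most $C^p$. Take the root of order $p+1$ and let $k\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{sec:proof}

Let $u\on$, $s\on$ and $\xi^{r,(n)}$ be the piecewise linear interpolants of $u_i$, $s_i$ and $\xi^r_i$ in time.

\medskip\noindent{\it Existence.}
By Propositions~\ref{pex} and \ref{pcont} and the Arzel\`a--Ascoli argument, a subsequence of $u\on$ converges in $L^\infty(\Omega;C[0,T])$ to some $u\in C(\overline Q)$. The piecewise constant interpolants have the same uniform limit. Let $\xi^r$ be the play of $u$. By \eqref{play}, $\xi^r_i$ is the value at $t_i$ of the play of $u\on$. Hence $\xi^{r,(n)}\to\xi^r$ and $s\on\to G[u]$ uniformly.

By \eqref{basic}, $s\on_t\to G[u]_t$ weakly in $L^2(Q)$, and the gradients of the interpolants of $u_i$ converge weakly-star in $L^\infty(0,T;L^2(\Omega))$. Passing to the limit in \eqref{dis}, we obtain \eqref{var}. Elliptic regularity in $C^{1,1}$ domains \cite[Chapter 2]{gris} gives $u\in L^2(0,T;W^{2,2}(\Omega))$.

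It remains to show that $u_t$ is an integrable function. By \eqref{eta} and \eqref{basic}, $\xi^r_t\in L^2(Q)$ for each $r>0$, and $\|\xi^r_t\|_{L^1(Q)}\le C$ uniformly in $r$. Fix $x$ and $0<r'<r$. By \eqref{dplay} and uniform convergence, $\xi^r$ is locally constant in time where $|u-\xi^r|<r$. Where $|u-\xi^r|=r$, the function $|\xi^{r'}-\xi^r|$ takes its largest possible value $r-r'$, so that $\xi^{r'}_t=\xi^r_t$ a.\,e. on this set. Thus $\xi^r_t\in\{0,\xi^{r'}_t\}$ a.\,e., and
\[
\|\xi^{r'}_t-\xi^r_t\|_{L^1(Q)}=\|\xi^{r'}_t\|_{L^1(Q)}-\|\xi^r_t\|_{L^1(Q)} .
\]
The norms on the right are monotone and bounded, so $\xi^r_t$ converges in $L^1(Q)$ as $r\to0$. Since $|u-\xi^r|\le r$, the limit is $u_t$.

\medskip\noindent{\it Uniqueness.}
We argue as in \cite{GK1}. For two solutions $u,\tilde u$ with plays $\xi^r,\tilde\xi^r$, Hilpert's inequality (\cite{hilp}, in the form of \cite[Proposition 4.3]{GK1}) states that
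\[
(G[u]-G[\tilde u])_t\,\one_{\{u>\tilde u\}}\ge\frac{\partial}{\partial t}\int_0^\infty\Big(\int_{\tilde\xi^r}^{\xi^r}\rho\dd v\Big)^+\dd r\quad\text{a.\,e.}
\]
Test the difference of the equations \eqref{var} by $\min\{1,(u-\tilde u)^+/\ve\}$ and let $\ve\to0$. It follows that the integral of the left-hand side over $\Omega$ is nonpositive. As $\rho>0$, we get $\xi^r\le\tilde\xi^r$ a.\,e., and $r\to0$ gives $u\le\tilde u$. Exchanging the two solutions proves (i).

\medskip\noindent{\it Proof of {\rm(ii)} and {\rm(iii)}.}
Proposition~\ref{pweak} implies that $u\on_t$ is bounded in $L^{3/2}(Q)$ and that $\int_E|u\on_t|\le C|E|^{1/2}$ for all measurable $E\subset Q$. This inequality passes to the weak limit, and $E=\{|u_t|>M\}$ gives (ii).

The statements on $u_t$ and $\nabla u_t$ in (iii) follow from Propositions~\ref{pq} and \ref{pinf} by weak lower semicontinuity. For $p=q-1<\infty$, \eqref{eta} gives $\int_0^\infty|\eta_i^r|^p\dd r\le a_i|z_i|^p/\rho_0$, so the memory is Lipschitz continuous by \eqref{estq}. For $q=\infty$ use $|\eta^r_i|\le|z_i|$.

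\medskip\noindent{\it Proof of {\rm(iv)}.}
Let $p=q-1\in(1,\infty]$. By assumption, $W(t)=(s(t)-s(0))/t$ is bounded in $L^p(\Omega)$. Averaging \eqref{var} over $(0,t)$, we find for $\vp\in C^\infty(\overline\Omega)$ that
\[
\lim_{t\to0}\io W(t)\vp\dd x=\io w_0\vp\dd x-\ipo w_0^*\vp\dd S .
\]
Every weak-star limit of $W(t)$ is a function in $L^p(\Omega)$. Hence $w_0^*=0$ and $W(t)\to w_0$ weakly-star.

For $\ve>0$ put $R_\ve=|\{r>0:r+\lambda(\cdot,r)<u^0+\ve\}|\ge\ve/2$. For small $t$ we have $u\le u^0+\ve$ on $[0,t]$, so that $\xi^r(t)\le\lambda(\cdot,r)$ for $r\ge R_\ve$. Therefore
\[
W(t)^+\le\frac{\rho_1}t\int_0^{R_\ve}|\xi^r(t)-\lambda(\cdot,r)|\dd r .
\]
H\"older's inequality gives $|W(t)^+R_\ve^{-1+1/p}|_p\le C$, with $C$ independent of $\ve$. Let first $t\to0$, and then $\ve\to0$. Since $R_\ve\downarrow r_0$ where $w_0>0$, we find that $r_0>0$ a.\,e. on this set and $w_0^+r_0^{-1+1/p}\in L^p(\Omega)$. The negative part of $w_0$ is treated symmetrically.\qed

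\section{Proof of Theorem~\ref{t2}}\label{sec:opt}

\noindent{\it Proof of {\rm(a)}.}
Conditions \eqref{data} hold because $t^{-1/k}/\log(eT/t)\in L^k(0,T)$ for $k>1$. All the negative assertions follow from this claim: if $h,u^*\ge0$ depend only on $t$ and $u_t\in L^k(Q)$ with $2\le k<\infty$, then
\begin{equation}\label{nec}
\int_0^th\dd t'=o\big(t^{2-2/k}\big),\qquad\int_0^tu^*\dd t'=o\big(t^{2-3/(2k-1)}\big)\qquad\text{as } t\to0 .
\end{equation}

Put $M(x,t)=\max_{t'\le t}|u(x,t')|$. H\"older's inequality gives $|M(t)|_k=o(t^{1-1/k})$. Since $\lambda=0$, we have $|\xi^r|\le(M-r)^+$, whence $|s(t)-s(0)|\le\rho_1M(t)^2$.

The distance $d$ to $\partial\Omega$ is of class $C^{1,1}$ near $\partial\Omega$. Let $\chi\ge0$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $\ell$, the function $\zeta=(1+d)\chi(d/\ell)$ satisfies $\nabla\zeta\cdot\nu+\zeta=0$ on $\partial\Omega$ and $|\Delta\zeta|\le C\ell^{-2}$. Its support has measure at most $C\ell$. Testing \eqref{var} by $\zeta$, we get
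\begin{align*}
|\zeta|_1\int_0^th\dd t'+|\partial\Omega|\int_0^tu^*\dd t'
&=\io(s(t)-s(0))\zeta\dd x-\int_0^t\!\!\io u\,\Delta\zeta\dd x\dd t'\\
&\le o(1)\big(t^{2-2/k}\ell^{1-2/k}+t^{2-1/k}\ell^{-1-1/k}\big),
\end{align*}
where $o(1)$ does not depend on $\ell$. A fixed $\ell$ gives the first relation in \eqref{nec}, and $\ell=t^{1/(2k-1)}$ gives the second.

\medskip\noindent{\it Proof of {\rm(b)}.}
We first construct $u$, and then the density. The construction is a parabolic version of the staircase laminates of \cite{AFS}; see also \cite{DL} on linear parabolic equations with measurable coefficients. Since $q>2$, we can fix $\gamma\in(0,1)$ and $\mu\in(0,1/2)$ with $(1+\gamma)^q\mu^2>1$.

Let $(\mathcal L,\mathcal L')$ be $(\partial_t,\Delta)$ or $(\Delta,\partial_t)$. For every nonempty open $D\subset Q$ and $\ve>0$ there are $\psi\in C_c^\infty(D)$ and an open $D'\subset D$ with $\mu|D|\le|D'|\le|D|/2$ such that
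\[
|\psi|\le\ve,\quad|\mathcal L'\psi|\le\ve,\quad|\mathcal L\psi|\le1+\ve,\qquad\mathcal L\psi=1\ \text{ and }\ \mathcal L'\psi=0\ \text{ on } D'.
\]
Indeed, let $g$ be smooth and $1$-periodic, with $|g''|\le1$ and $g''=1$ on an interval whose length is in $(\mu,1/2)$. Multiply $g'(Kt)/K$, respectively $g(Kx_1)/K^2$, by a cutoff function equal to $1$ on most of $D$, and take $K$ large.

We start from $u=t$ and $D_0=Q$, and put $M_k=(1+\gamma)^k$. Suppose that $u_t=\Delta u+1=M_k$ on $D_k$. Add to $u$ first $\gamma M_k\psi$, with $\psi$ chosen for $\mathcal L=\partial_t$ and $D=D_k$. Then add $\gamma M_k\psi$, with $\psi$ chosen for $\mathcal L=\Delta$ and $D=D_k'$. Afterwards $u_t=\Delta u+1=M_{k+1}$ on $D_{k+1}=(D_k')'$. In both steps we use $\ve=4^{-k}\ve_0$, where $c_1:=1-\gamma(1+2\ve_0)>0$. Then both $u_t$ and $\Delta u+1$ lie in $[c_1M_k,2M_k]$ on $D_k$.

We have $\mu^{2k}|Q|\le|D_k|\le4^{-k}|Q|$, so that $\sum_kM_k|D_k|^{1/2}<\infty$. The construction thus converges uniformly, and $u_t$ and $\Delta u$ converge in $L^2(Q)$. The limit satisfies $u-t\in L^2(0,1;W_0^{2,2}(\Omega))$, $u(\cdot,0)=0$ and $u(\cdot,1)=1$. Moreover,
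\[
u_t\ge c_1,\qquad\frac{c_1}2\le\frac{\Delta u+1}{u_t}\le\frac2{c_1}\quad\text{a.\,e.},\qquad
\int_Qu_t^q\ge c_1^qM_k^q\mu^{2k}|Q|\to\infty .
\]

The mapping $(x,t)\mapsto(x,u(x,t))$ is a homeomorphism of $Q$. Hence there is a Borel function $\alpha:Q\to[c_1/2,2/c_1]$ with $\alpha(x,u)\,u_t=\Delta u+1$ a.\,e. Choose $\lambda(x,r)=-\min\{r,(2-r)^+\}$, for which $R(u)=1+u/2$ in \eqref{branch} when $0<u\le1$. Put
\[
\rho(x,r,v)=\frac{\alpha(x,r+v)}{1+(r+v)/2}\quad\text{if } r<2\ \text{ and }\ 0<r+v<1,
\]
and $\rho=e^{-r-|v|}$ otherwise. This defines a regular Preisach operator whose initial ascending branch has $B'=\alpha(x,\cdot)$. Therefore $G[u]_t=\Delta u+1$, and $u$ is the strong solution for $h=1$, $u^*=t$. Finally, $w_0=r_0=1$ and $w_0^*=0$, so the data are $\infty$-compatible.\qed

\end{document}
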